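\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount

\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\FF}{\mathbb F}
\newcommand{\HH}{\mathbf H^2}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Spectral rigidity of Hurwitz surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Reid asked whether a Hurwitz surface is determined by its spectrum. We prove that the answer is yes for every congruence Hurwitz surface and for the first non-congruence ones, of genus $17$ and $129$. For arbitrary Hurwitz surfaces the question remains open, but we show that Sunada's method cannot produce a counterexample. We also show that the corresponding question for quasiplatonic surfaces has a negative answer.
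\end{abstract}

\maketitle

\section{Introduction}

Two closed Riemannian manifolds are \textit{isospectral} if their Laplacians on functions have the same eigenvalues, counted with multiplicity. We call a closed manifold \textit{spectrally rigid} if every closed manifold isospectral to it is isometric to it. Isometries are allowed to reverse orientation. Our concern is with hyperbolic surfaces, for which \cite{Buser} is a general reference.

Vign\'eras \cite{Vigneras} used maximal orders in quaternion algebras to find the first hyperbolic surfaces which are not spectrally rigid. Sunada's group-theoretic method \cite{Sunada} later supplied examples in every genus at least four. Wolpert \cite{Wolpert} showed that a generic hyperbolic surface is spectrally rigid, but his theorem does not identify any particular one. A \textit{Hurwitz surface} is a closed hyperbolic Riemann surface of genus $g$ with $84(g-1)$ automorphisms, the largest number possible. Reid \cite[Question 7.4]{Reid14} asked whether Hurwitz surfaces are spectrally rigid.

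The Hurwitz surfaces are the quotients $N\bs\HH$, where $N$ is a proper normal subgroup of finite index in the $(2,3,7)$ triangle group. This group is arithmetic, and we call the surface \textit{congruence} if $N$ is a congruence subgroup. Katz and McReynolds \cite{KM} recently answered Reid's question when $N$ is a principal congruence subgroup. Our first result covers all congruence subgroups.

\begin{theorem}\label{thm:congruence}
Every congruence Hurwitz surface is spectrally rigid.
\end{theorem}

The new cases include a surface of genus $385$ and level $4$, and the surfaces of genus $2185$ with group $\PSL_2(7)\times\PSL_2(13)$. At an odd level with $r$ prime factors there is one Hurwitz surface for each subspace of $\FF_2^{r-1}$, and only one of them is principal. We follow the plan of \cite{KM}, which is to recognize a congruence group from its traces. The additional point is that the traces of these more general groups determine a character, and the character determines an order.

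Our second result gives what are, as far as we know, the first non-congruence cases.

\begin{theorem}\label{thm:small}
The Hurwitz surfaces of genus $17$ and $129$, which are not congruence, are spectrally rigid. Consequently so is every Hurwitz surface of genus less than $385$.
\end{theorem}

We are not able to answer Reid's question for all non-congruence Hurwitz surfaces. For those we prove the following weaker statement.

\begin{theorem}\label{thm:sunada}
Let $X$ be any Hurwitz surface. If $X$ and $Y$ are related by Sunada's construction, then $Y$ is isometric to $X$.
\end{theorem}

The common quotient in the construction is not assumed to be the triangle orbifold, and $X$ may cover many other minimal orbifolds. The proof handles all of them at once by means of the trees of local maximal orders.

A closed surface is \textit{quasiplatonic} if it is uniformized by a normal subgroup of some triangle group. Normality alone does not account for the theorems above.

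\begin{theorem}\label{thm:quasi}
There exist two quasiplatonic surfaces which are related by Sunada's construction, and hence isospectral, but are not isometric.
\end{theorem}

\section{The Hurwitz quaternion order}\label{sec:order}

The facts collected here can be found in \cite{Elkies,MR,Voight}.

Let $\theta=2\cos(\pi/7)$, so that $\theta^3=\theta^2+2\theta-1$. The field $K=\mathbb Q(\theta)$ has ring of integers $R=\mathbb Z[\theta]$, discriminant $49$ and narrow class number one. The primes $2$, $3$ and $5$ are inert in $K$, and $\fq=(\theta+2)$ has norm $7$. Thus every prime of $R$ has norm at least $7$.

Let $B\subset M_2(\mathbb R)$ be the quaternion algebra over $K$ ramified exactly at the two non-identity real places, and let $\OO$ be a maximal order. All maximal orders of $B$ are conjugate. A superscript $1$ denotes elements of reduced norm one. We have
$$\Delta=\OO^1/\{\pm1\}=\langle a,b\mid a^2=b^3=(ab)^7=1\rangle,$$
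and we choose lifts with $\tr a=0$, $\tr b=1$ and $\tr ab=\theta$. A subgroup of $\PSL_2(\mathbb R)$ and its preimage in $\SL_2(\mathbb R)$ will be denoted by the same letter.

The commensurator of $\Delta$ in the full isometry group of $\HH$ is $B^\times/K^\times$. The stabilizer of $\OO$ in it is the reflection group $\Delta^*=\OO^\times/R^\times$, which contains $\Delta$ with index two. By strong approximation, $B^1$ is dense in its group $\widehat B^1$ of finite adelic points. In particular $\OO^1$ is dense in $\prod_\fp\SL_2(R_\fp)$.

For each prime $\fp$ the maximal orders of $B_\fp\cong M_2(K_\fp)$ are the vertices of a tree, and those containing a given integral element span a subtree. We will also use the following remark, both globally and locally.

\begin{lemma}\label{lem:scalar}
If $A$ lies in an order $\MM$, and $A'$ is an integral element with $A'-A$ scalar, then $A'\in\MM$.
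\end{lemma}

\begin{proof}
The scalar is a difference of commuting integral elements, so it is integral.
\end{proof}

\section{Normal congruence subgroups}\label{sec:congruence}

Let $H\subset B^1$ be commensurable with $\OO^1$. Its closure $\overline H$ in $\widehat B^1$ is compact and open. We call $H^c=B^1\cap\overline H$ the \textit{congruence hull} of $H$, so that $H$ is congruence exactly when $H=H^c$.

For a nonzero ideal $\fa$ of $R$, let $\mu_2(\fa)$ be the group of square roots of $1$ in $R/\fa$. Given a subgroup $Z\subseteq\mu_2(\fa)$ containing $-1$, put
$$\Gamma(\fa,Z)=\{h\in\OO^1: h\equiv z \bmod \fa\OO \text{ for some } z\in Z\}.$$
The principal congruence subgroups are those with $Z=\{\pm1\}$. The next proposition is a case of the classical description of normal subgroups over local rings \cite{Klingenberg,Lacroix}. We include a proof because the prime $2$ needs some care.

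\begin{proposition}\label{prop:normal}
If $N$ is a normal subgroup of finite index in $\Delta$, then $N^c=\Gamma(\fa,Z)$ for some $\fa$ and $Z$.
\end{proposition}

\begin{proof}
Fix a prime $\fp$ with uniformizer $\pi$ and residue field $\FF$. Let $G_j\subseteq G_0=\SL_2(R_\fp)$ be the kernel of reduction modulo $\fp^j$. Write $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $D_hA=hAh^{-1}-A$.

We claim that for a non-scalar $A\in M_2(\FF)$, the additive group $L$ generated by the $D_hA$ with $h\in\SL_2(\FF)$ is $\mathfrak{sl}_2(\FF)$. The group $L$ is stable under conjugation and does not change when $A$ is conjugated. So we may assume that the lower left entry of $A$ is nonzero. If $d=\operatorname{diag}(u,u^{-1})$ with $u^2\neq1$, then $D_dD_{1+E}D_dA$ is a nonzero multiple of $E$. Every element of $\FF$ is a sum of squares, so $L$ contains $\FF E$ and its conjugates. These span $\mathfrak{sl}_2(\FF)$.

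Say that a matrix has \textit{depth} $j$ if it is scalar modulo $\fp^j$ but not modulo $\fp^{j+1}$. Regard $G_0$ as a factor of the adelic group and let $P=\overline N\cap G_0$. Suppose that the $\fp$-component of some element of $\overline N$ has depth $j$. Its commutators with $G_0$ lie in $P\cap G_j$ and generate $G_j/G_{j+1}$. This follows from the claim when $j\geq1$, and from the simplicity of $\PSL_2(\FF)$ when $j=0$.

We may therefore choose $g\in P$ with $g\equiv1+\pi^jE \bmod \fp^{j+1}$. From $g$ we obtain an element of $P$ of depth $j+1$:
\begin{itemize}
\item if $j=0$, the commutator of $g$ with $\left(\begin{smallmatrix}1&0\\ \pi&1\end{smallmatrix}\right)$;
\item if $j\geq1$ and $\fp$ is odd, its commutator with $\operatorname{diag}(1+\pi,(1+\pi)^{-1})$;
\item if $j\geq1$ and $\fp=(2)$, the square $g^2$.
\end{itemize}
Since $P$ is closed, induction gives $P\supseteq G_j$.

Let $k_\fp$ be the least depth occurring in $\overline N$ at $\fp$. It is zero for almost all $\fp$, and we put $\fa=\prod\fp^{k_\fp}$. Then $\overline N$ contains the kernel of reduction modulo $\fa$, and all of its elements are scalar modulo $\fa$.
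\end{proof}

\section{Traces and spectral rigidity}\label{sec:traces}

The spectrum of a hyperbolic surface determines the traces of its group. For the groups $\Gamma(\fa,Z)$, the traces determine containment up to conjugacy.

\begin{theorem}\label{thm:traces}
Let $H$ be a finitely generated subgroup of $B^1$ with $\tr H\subseteq\tr\Gamma(\fa,Z)$. Then a $B^\times$-conjugate of $H$ is contained in $\Gamma(\fa,Z)$.
\end{theorem}

For $Z=\{\pm1\}$ this is due to Katz and McReynolds \cite{KM}. We postpone the proof to the next section and first deduce Theorem \ref{thm:congruence}.

\begin{proposition}\label{prop:partner}
Let $X=N\bs\HH$ be a Hurwitz surface. Every closed manifold $Y$ isospectral to $X$ is isometric to $H\bs\HH$ for a subgroup $H\subseteq N^c$ with $[N^c:H]=[N^c:N]$.
\end{proposition}

\begin{proof}
The heat invariants show that $Y$ is a hyperbolic surface with the same area as $X$ \cite{BGM}, and the multiplicity of the eigenvalue $0$ shows that it is connected. Isospectral hyperbolic surfaces have the same numbers of orientation-preserving and of orientation-reversing closed geodesics of each length \cite{DR}. Hence $Y=H\bs\HH$ with $H\subset\SL_2(\mathbb R)$ and $\tr H=\tr N$.

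Takeuchi's criterion for arithmeticity \cite{Takeuchi75} depends only on the set of traces, so $H$ is arithmetic. Isospectral arithmetic surfaces are commensurable \cite{Reid92}, so we may assume that $H\cap N$ has finite index in both groups. As $\tr H\subset K$, the $K$-span of $H$ has dimension four. It contains the $K$-span of $H\cap N$, which is $B$. Thus $H\subset B^1$.

By Proposition \ref{prop:normal} and Theorem \ref{thm:traces}, we may conjugate $H$ into $N^c$. The indices agree because the areas do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:congruence}]
If $N=N^c$, then Proposition \ref{prop:partner} gives $H=N$.
\end{proof}

\section{Proof of Theorem \ref{thm:traces}}

\subsection{The character determined by the traces}
For $z\in\mu_2(\fa)$, lift $z$ to $R$ and put
$$\tau(z)=z+z^{-1}\in R/\fa^2.$$
If $z'$ is another lift, then $(z+z^{-1})-(z'+z'^{-1})=(z-z')(1-(zz')^{-1})$ vanishes modulo $\fa^2$. So $\tau$ is well defined.

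\begin{lemma}\label{lem:character}
Let $H$ be a subgroup of $B^1$, and let $z\colon H\to\mu_2(\fa)$ be a function with $\tr h\equiv\tau(z(h))\bmod\fa^2$ for all $h$. Then $z$ is a homomorphism.
\end{lemma}

\begin{proof}
We may assume that $\fa=\fp^k$ with $k\geq1$. We use the identity
\begin{equation}\label{eq:trace}
\tr(gh)+\tr(gh^{-1})=\tr(g)\tr(h).
\end{equation}
If $\fp$ is odd, then $z$ takes the values $\pm1$. Since $4$, $0$ and $-4$ are distinct modulo $\fp$, equation \eqref{eq:trace} gives $z(gh)=z(g)z(h)$. If $\fa=(2)$, then $\mu_2(\fa)$ is trivial.

Now let $\fa=(2^k)$ with $k\geq2$. We can write uniquely
$$z(h)=\epsilon(h)\bigl(1+2^{k-1}c(h)\bigr),\qquad c(h)\in R/2R=\FF_8,$$
where $\epsilon(h)=\pm1$ if $k\geq3$ and $\epsilon(h)=1$ if $k=2$. When $k\geq3$ we have $\tr h\equiv2\epsilon(h)\bmod16$, so \eqref{eq:trace} shows that $\epsilon$ is a homomorphism. In either case, then, the function $\epsilon\cdot\tr$ satisfies \eqref{eq:trace}.

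From $\tau(z)-2=(z-1)^2/z$ we get
$$\epsilon(h)\tr h\equiv2+4^{k-1}u(c(h))\bmod 4^k,$$
where $u\colon\FF_8\to R/4R$ is a function with $u(c)\equiv c^2\bmod2$. Substituting into \eqref{eq:trace} gives
$$u(c(gh))+u(c(gh^{-1}))\equiv2\bigl(u(c(g))+u(c(h))\bigr)\bmod 4.$$
Reducing modulo $2$ shows that $c(gh)=c(gh^{-1})$. The left side is therefore $2u(c(gh))$, and dividing by $2$ gives $c(gh)^2=c(g)^2+c(h)^2$ in $\FF_8$. Hence $c$ is additive and $z$ is multiplicative.
\end{proof}

\subsection{Construction of an order}
If $n\in\OO^1$ and $n\equiv z\bmod\fa\OO$, then $\nrd(n-z)=1-z\tr n+z^2$ lies in $\fa^2$, so $\tr n\equiv\tau(z)$. The hypothesis of Theorem \ref{thm:traces} thus provides a function $z\colon H\to Z$ as in Lemma \ref{lem:character}, and $z$ is a homomorphism.

Write $\fa=(\alpha)$, choose lifts $z_h\in R$ of $z(h)$, and put
$$A_h=(h-z_h)/\alpha\in B.$$
The congruences $\tr h\equiv z_h+z_h^{-1}\bmod\fa^2$ and $z_h\equiv z_h^{-1}\bmod\fa$ show that $\tr A_h$ and $\nrd A_h$ lie in $R$. Because $z$ is a homomorphism, we also have
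\begin{align*}
\alpha^2\tr(A_gA_h)&=\tr(gh)-z_g\tr h-z_h\tr g+2z_gz_h\\
&\equiv(z_g-z_g^{-1})(z_h-z_h^{-1})\equiv0\bmod\fa^2.
\end{align*}
So $\tr(A_gA_h)\in R$.

Let $h_1,\dots,h_m$ generate $H$ and write $A_i=A_{h_i}$. The relations
\begin{align*}
A_i^2&=\tr(A_i)A_i-\nrd(A_i),\\
A_iA_j+A_jA_i&=\tr(A_j)A_i+\tr(A_i)A_j+\tr(A_iA_j)-\tr(A_i)\tr(A_j)
\end{align*}
have coefficients in $R$. It follows that the ring $R[A_1,\dots,A_m]$ is spanned by $1$ and the products with strictly increasing indices. It is therefore contained in a maximal order, which after conjugation we may take to be $\OO$. Then $h_i=z_{h_i}+\alpha A_i$ lies in $\Gamma(\fa,Z)$ for every $i$. This proves Theorem \ref{thm:traces}. \qed

\section{The surfaces of genus $17$ and $129$}\label{sec:small}

Let $\Pi=\Gamma(\fq,\{\pm1\})$ be the group of the Klein quartic, so that $\Delta/\Pi\cong\PSL_2(7)\cong\mathrm{GL}_3(\FF_2)$. Let $\Pi_2\subset\Delta$ be generated by the squares in $\Pi$. Put
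$$\gamma=aba^{-1}b^{-1},\qquad \delta=(ab)^2(ab^{-1})^2.$$
We use the following known results.
\begin{enumerate}
\item The quotients of $\Delta$ by the normal closures of $\gamma^4$ and $\gamma^8$ have orders $168$ and $10752$. The first is classical and the second is due to Leech and Mennicke \cite{LM}. These normal closures are $\Pi$ and $\Pi_2$.
\item As a $\Delta/\Pi$-module, $\Pi/\Pi_2=W\oplus W^*$, where $W=\FF_2^3$ is the standard module. The reflections in $\Delta^*$ interchange the two summands \cite{Cohen,Elkies}.
\item A Hurwitz surface of genus less than $385$ has group $\PSL_2(q)$ with $q\in\{7,8,13,27,29\}$, or has genus $17$ or $129$ \cite{Conder}. In the first case it is principal congruence, by Macbeath's count of such surfaces \cite{Macbeath}. In genus $129$ we have $N=\Pi_2$. In genus $17$ we have $N\supset\Pi_2$, with $N/\Pi_2$ equal to $W$ or $W^*$.
\end{enumerate}
A group $\Gamma(\fa,Z)$ properly contained in $\Pi$ never has index a power of $2$ in it. So the surfaces of genus $17$ and $129$ are not congruence, by Proposition \ref{prop:normal}.

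\begin{lemma}\label{lem:unique}
Let $(c,m)$ be one of $(\gamma,4)$, $(\gamma,8)$ and $(\delta,3)$. Then $c^m\in\Pi$, and every element of $\Pi$ with the same translation length is conjugate to $c^m$ in $\Delta^*$.
\end{lemma}

\begin{proof}
The trace identities give $\tr\gamma=\theta^2-1$ and $\tr\delta=\theta+1$. Write $c^m=s_mc-s_{m-1}$, where $s_0=0$, $s_1=1$ and $s_{j+1}=\tr(c)s_j-s_{j-1}$. In the three cases,
$$s_4=(\theta^2-1)(\theta-1)(\theta+2),\qquad s_8=(2\theta-1)(\theta+1)s_4,\qquad s_3=\theta(\theta+2).$$
The elements $\theta$, $\theta\pm1$ and $2\theta-1$ are units. So $s_m$ generates $\fq$ in each case, and $c^m\in\Pi$.

Let $h\in\Pi$ have the same translation length as $c^m$, and choose its sign so that $\tr h=\tr c^m$. By the Skolem--Noether theorem, $h=c_1^m$ for a $B^\times$-conjugate $c_1$ of $c$. Then $s_mc_1-s_{m-1}=h=\pm1+s_mA$ for some $A\in\OO$. Lemma \ref{lem:scalar} gives $c_1\in\OO$.

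It remains to show that $c_1$ and $c$ are conjugate under $\OO^\times$. The discriminant $(\tr c)^2-4$ has absolute norm $13$ for $c=\gamma$ and $29$ for $c=\delta$. Hence $R[c]$ is the ring of integers of the sextic field $K(c)$. This field has two complex places, so its Minkowski bound is at most
$$\frac{6!}{6^6}\left(\frac4\pi\right)^2 49\sqrt{29}<7.$$
It has no prime of norm less than $7$, so its class number is one. Since $B$ is unramified at all finite primes and $\OO$ has class number one, Eichler's embedding formula \cite[Chapter 30]{Voight} says that the number of $\OO^\times$-classes of embeddings $R[c]\to\OO$ is the class number of $K(c)$.
\end{proof}

\begin{lemma}\label{lem:classes}
The images in $W\oplus W^*$ of the $\Delta^*$-conjugates of $\gamma^4$ and $\delta^3$ are exactly the vectors outside $W\cup W^*$.
\end{lemma}

\begin{proof}
Since $\gamma^4$ normally generates $\Pi$, its image lies outside $W\cup W^*$.

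To treat $\delta^3$, let $\Delta$ act on the right on $\mathbb Z^7$ by signed permutations. The element $b$ permutes the basis vectors as $(1\,2\,3)(4\,5\,6)$. The element $a$ permutes them as $(3\,4)(6\,7)$ and negates $e_1$ and $e_2$. Then $ab$ is a $7$-cycle with two sign changes, so the relations of $\Delta$ hold. The permutation underlying $\gamma$ is $(2\,6\,5\,7)(3\,4)$. Hence $\Pi$ acts by diagonal matrices and $\Pi_2$ acts trivially. As $e_2\delta=-e_2$, the image of $\delta^3$ in $\Pi/\Pi_2$ is nonzero. The reflection which fixes $a$ and inverts $b$ carries $\delta$ to a $\Delta$-conjugate of itself. By (2), the image of $\delta^3$ therefore lies in neither summand.

The pairs $(w,\lambda)\in W\oplus W^*$ with both entries nonzero form two $\mathrm{GL}_3(\FF_2)$-orbits, distinguished by the value $\lambda(w)$. An element of order four fixes a single such pair, and it has $\lambda(w)=0$. An element of order three also fixes a single such pair, and it has $\lambda(w)=1$. Now $\gamma$ and $\delta$ have orders four and three modulo $\Pi$, and they fix the images of $\gamma^4$ and $\delta^3$ respectively. So both orbits occur.
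\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Let $X=N\bs\HH$ have genus $17$ or $129$, and let $Y$ be isospectral to $X$. By Proposition \ref{prop:partner}, $Y=H\bs\HH$ with $H\subset\Pi$ and $[\Pi:H]=[\Pi:N]$.

Count the oriented closed geodesics of length $\ell$ on $Y$, weighting each by the length of the underlying primitive geodesic. This spectral invariant equals
$$\sum_{[g]}\ell(g_0)\cdot\#\{\text{fixed points of } g \text{ on } \Pi/H\}.$$
Here $[g]$ runs over the conjugacy classes of $\Pi$ of length $\ell$, and $g_0$ is the primitive element of $\Pi$ of which $g$ is a positive power.

Take $\ell=\ell(\gamma^8)$. By Lemma \ref{lem:unique}, every $g$ in the sum lies in $\Pi_2$ and so acts trivially on $\Pi/N$. The sum for $X$ thus has its largest possible value. The same must hold for $Y$, so every conjugate of $\gamma^8$ acts trivially on $\Pi/H$. By (1), $H\supseteq\Pi_2$. In genus $129$ this gives $H=N$.

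In genus $17$, Lemmas \ref{lem:unique} and \ref{lem:classes} show that $X$ has no closed geodesic of length $\ell(\gamma^4)$ or $\ell(\delta^3)$. Neither has $Y$, so $H/\Pi_2\subseteq W\cup W^*$ by Lemma \ref{lem:classes}. Being a subspace of dimension three, $H/\Pi_2$ is $W$ or $W^*$. By (2), $H$ is conjugate to $N$ in $\Delta^*$.

The last assertion of the theorem now follows from (3) and Theorem \ref{thm:congruence}.
\end{proof}

\section{Sunada's construction}\label{sec:sunada}

Let $G$ be a finite group of isometries of a closed connected Riemannian manifold $M$. It need not act freely or preserve orientation. Let $G_1$ and $G_2$ be subgroups which act freely, and suppose that the permutation characters of $G$ on $G/G_1$ and $G/G_2$ agree. Sunada \cite{Sunada} proved that $G_1\bs M$ and $G_2\bs M$ are isospectral. We say that they are \textit{related by Sunada's construction}.

For hyperbolic surfaces, lifting $G$ to $\HH$ gives an equivalent formulation. The surfaces are $N\bs\HH$ and $H\bs\HH$, where $N$ and $H$ have finite index in a discrete group $\Sigma$ of isometries, and the characters of $\Sigma$ on $\Sigma/N$ and $\Sigma/H$ agree. In particular, each element of either subgroup is $\Sigma$-conjugate to an element of the other.

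\subsection{Hurwitz surfaces}
We need one group-theoretic lemma.

\begin{lemma}\label{lem:cover}
Let $H_1,\dots,H_s$ be subgroups of finite index in a group $H$, and put $L_i=\bigcap_{j\neq i}H_j$. Suppose that $[L_i:L_i\cap H_i]\geq7$ for every $i$. If $J_1$ and $J_2$ are proper subgroups of finite index in $H$, then some element of $H$ lies in none of $J_1,J_2,H_1,\dots,H_s$.
\end{lemma}

\begin{proof}
No group is a union of two proper subgroups. Choose $h\notin J_1\cup J_2$ lying in as few of the $H_i$ as possible, and suppose that $h\in H_i$.

For $k=1,2$, the set $\{l\in L_i:hl\in J_k\}$ is either empty or a coset of $L_i\cap J_k$ not containing the identity. If both sets are cosets of subgroups of index two, their union has density at most $\frac34$ in $L_i$. Otherwise it has density at most $\frac12+\frac13$. The set $\{l\in L_i:hl\in H_i\}$ has density at most $\frac17$.

Since $\frac12+\frac13+\frac17<1$, some $hl$ lies outside $J_1\cup J_2\cup H_i$. For $j\neq i$ it lies in $H_j$ only if $h$ does. This contradicts the choice of $h$.
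\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sunada}]
Let $N$, $H$ and $\Sigma$ be as above, with $N$ normal in $\Delta$, and write $N^c=\Gamma(\fa,Z)$. Since $\Sigma$ commensurates $\Delta$, it lies in $B^\times/K^\times$. Hence $H\subset B^1$ and $\tr H=\tr N$. By Theorem \ref{thm:traces}, $H\subseteq\beta N^c\beta^{-1}$ for some $\beta\in B^\times$. Put $\MM=\beta\OO\beta^{-1}$.

We first show that $H^c=\beta N^c\beta^{-1}$. Let $C$ be the intersection of the finitely many $\Sigma$-conjugates of $N^c\cap H^c$. This is a congruence group, so $H^c=HC$ and $N^c=NC$. The number of orbits of the normal subgroup $C\cap\Sigma$ on $\Sigma/H$ is $[\Sigma:H(C\cap\Sigma)]$, and this number is determined by the permutation character. It follows that $[H:H\cap C]=[N:N\cap C]$. So $H^c$ and $N^c$ have the same covolume, which proves the equality.

For each prime $\fp$, the group $\Sigma$ has a finite orbit in the tree of maximal orders of $B_\fp$. It therefore fixes a point $o_\fp$, which is a vertex or the midpoint of an edge. For almost all $\fp$ we can and do take $o_\fp=\OO_\fp=\MM_\fp$. Let $S$ be the finite set of primes with $o_\fp\neq\MM_\fp$. For $\fp\in S$, let $\MM'_\fp$ be the neighbor of $\MM_\fp$ in the direction of $o_\fp$, and define the subgroup
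$$H_\fp=H\cap(R_\fp+\fa\MM'_\fp).$$
Call $h\in H$ \textit{outward} if it lies in no $H_\fp$ with $\fp\in S$.

For $h\in H$, write $h=z+\alpha A$ with $z\in R$, $\fa=(\alpha)$ and $A\in\MM$. By Lemma \ref{lem:scalar}, the maximal orders $\mathcal N\subset B_\fp$ with $h\in R_\fp+\fa\mathcal N$ are those containing $A$. They span a subtree $T_\fp(h)$ through $\MM_\fp$. If $h$ is outward, then for every $\fp$ the vertex $\MM_\fp$ is strictly closer to $o_\fp$ than any other vertex of $T_\fp(h)$.

The groups $H_\fp$ satisfy the hypothesis of Lemma \ref{lem:cover}. To see this, let $\fp^k$ exactly divide $\fa$. Choose coordinates in which $\MM_\fp=M_2(R_\fp)$ and $\MM_\fp\cap\MM'_\fp$ consists of the matrices with lower left entry in $\fp$. An element of $H$ lies in $H_\fp$ exactly when its lower left entry lies in $\fp^{k+1}$. Since $H^c=\beta N^c\beta^{-1}$, the closure $\overline H$ contains the elements equal to $\left(\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\right)$ at $\fp$, with $t\in\fp^k$, and to $1$ at all other primes. Approximating them by elements of $H$ shows that the index in question is at least the norm of $\fp$, hence at least $7$. In particular, outward elements exist.

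Let $h$ be outward, and choose $g\in\Sigma$ with $h\in gNg^{-1}$. Then $g\OO_\fp g^{-1}$ is a vertex of $T_\fp(h)$, so
\begin{equation}\label{eq:distance}
d(\OO_\fp,o_\fp)=d(g\OO_\fp g^{-1},o_\fp)\geq d(\MM_\fp,o_\fp)
\end{equation}
for every $\fp$. The same argument, with $(N,\OO)$ and $(H,\MM)$ interchanged, gives the reverse inequality. Thus equality holds in \eqref{eq:distance}. This forces $g\OO_\fp g^{-1}=\MM_\fp$ for every $\fp$, that is, $g\in\beta\Delta^*$.

Since $N$ is normal in $\Delta$, there are at most two groups $gNg^{-1}$ with $g\in\beta\Delta^*$. Call them $N_1$ and $N_2$. We have shown that every outward element lies in $N_1\cup N_2$. By Lemma \ref{lem:cover}, the subgroups $H\cap N_1$ and $H\cap N_2$ of $H$ cannot both be proper. So $H$ is contained in some $N_k$, and comparing covolumes gives $H=N_k$.
\end{proof}

\subsection{Quasiplatonic surfaces}
The proof above used the fact that $N$ has at most two conjugates in $\Delta^*$. A triangle group with two equal periods leaves room for four. This allows us to use the pair of ternary codes behind the isospectral lattices of Conway and Sloane \cite{CS}.

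\begin{proof}[Proof of Theorem \ref{thm:quasi}]
Let $F$ be free on $x,y$. Let $V$ be the four-group of automorphisms of $F$ generated by $\iota$, which inverts both generators, and $\sigma$, which interchanges them. It acts on
$$\Delta_0=\langle x,y\mid x^{81}=y^{81}=(xy)^{27}=1\rangle,$$
and $\Sigma=\Delta_0\rtimes V$ is the reflection group of the $(2,54,81)$ triangle. That triangle group is maximal \cite{Singerman} and non-arithmetic \cite{Takeuchi77}. By Margulis' commensurator theorem \cite{MR}, $\Sigma$ is its own commensurator.

Put $P_1=F$ and $P_{k+1}=P_k^3[P_k,F]$. As a $V$-module, $P_4/P_5\cong\mathcal L_1\oplus\dots\oplus\mathcal L_4$, where $\mathcal L_j$ is the degree $j$ part of the free Lie algebra on $x,y$ over $\FF_3$ \cite{BK}. The summand $\mathcal L_1=F/P_2$ is embedded by $g\mapsto g^{27}$. The element $\iota$ acts on $\mathcal L_j$ by $(-1)^j$, and $\sigma$ has both eigenvalues on each of $\mathcal L_3$ and $\mathcal L_4$. Hence $\mathcal L_3\oplus\mathcal L_4$ contains a subspace $\FF_3^4$ on which $V$ acts diagonally through its four characters. Together with $-1$, it acts there as the group of even sign changes.

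Consider the subspaces
$$T=\{(u,v,u+v,u-v)\},\qquad T'=\{(u,v,u+v,v-u)\}$$
of $\FF_3^4$. Each consists of $0$ and one pair $\pm w$ for each support of size three. So the four $V$-translates of either one contain each vector of weight three exactly once. The only sign changes preserving $T$ are $\pm1$, and $T'$ is the image of $T$ under an odd sign change. Hence $T'$ is not a $V$-translate of $T$.

Let $N$ and $N'$ be the preimages in $P_4$ of $\langle(xy)^{27}\rangle\oplus T$ and $\langle(xy)^{27}\rangle\oplus T'$. They are normal in $F$, and modulo either of them $x$, $y$ and $xy$ have orders $81$, $81$ and $27$. They therefore define torsion-free normal subgroups of $\Delta_0$ of the same finite index.

The character of $\Sigma$ on $\Sigma/N$ is this index times the sum of the indicator functions of the four $V$-translates of $N$, and likewise for $N'$. By the properties of $T$ and $T'$, the two characters agree, but $N$ and $N'$ are not conjugate in $\Sigma$. An isometry between the two surfaces would lift to an element of the commensurator $\Sigma$ conjugating $N$ to $N'$. So the surfaces are not isometric.
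\end{proof}

\end{document}
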